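\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=27mm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\inj}{\mathsf{inj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
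\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\soc}{\mathsf{soc}}
\DeclareMathOperator{\ind}{\mathsf{ind}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\simp}{\mathsf{sim}}
\newcommand{\trigid}{\tau\textsf{-rigid}\,}
\newcommand{\tirigid}{\tau^{-1}\textsf{-rigid}\,}
\newcommand{\sttilt}{\textsf{s}\tau\textsf{-tilt}\,}
\newcommand{\stitilt}{\textsf{s}\tau^{-1}\textsf{-tilt}\,}
\newcommand{\fLsbrick}{\mathsf{f_L}\textsf{-sbrick}\,}
\newcommand{\fRsbrick}{\mathsf{f_R}\textsf{-sbrick}\,}
\newcommand{\ftors}{\textsf{f-tors}\,}
\newcommand{\ftorf}{\textsf{f-torf}\,}
\newcommand{\twosilt}{\textsf{2-silt}\,}
\newcommand{\twocosilt}{\textsf{2-cosilt}\,}
\newcommand{\twosmc}{\textsf{2-smc}\,}
\newcommand{\inttstr}{\textsf{int-t-str}\,}

\title{A short proof of the semibrick bijections}
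\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a finite-dimensional algebra, Asai constructed bijections between support $\tau$-tilting modules, left finite semibricks and 2-term simple-minded collections. We give a shorter and more elementary proof of these bijections and of the commutative diagram containing them. In the module category, two observations on perpendicular categories suffice. In the derived category, we replace the Koenig--Yang correspondence by a bound on the dimensions of certain modules. No unbounded complexes, homotopy colimits or dg algebras are needed.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $A$ be a finite-dimensional algebra over a field $K$. A \emph{semibrick} is a set of $A$-modules that satisfies the conclusion of Schur's Lemma: every nonzero map between its members is invertible. Ringel \cite{R1} identified the semibricks with the sets of simple objects of wide subcategories. A semibrick is \emph{left finite} if the torsion class it generates is functorially finite, and \emph{right finite} if the dual condition holds.

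Adachi--Iyama--Reiten \cite{AIR} parametrized the functorially finite torsion classes by support $\tau$-tilting modules, and Demonet--Iyama--Jasso \cite{DIJ} attached a brick to each indecomposable $\tau$-rigid module. Building on these works, Asai \cite{A1} proved the main theorem of the subject, which consists of the following two statements.

\begin{Th}[Theorem \ref{mod_th}]\label{intro_mod}
The rule $M\mapsto\ind(M/{\rad_BM})$, where $B=\End_A(M)$, is a bijection from the basic support $\tau$-tilting modules to the left finite semibricks. It extends to all $\tau$-rigid modules, and two of these have the same image exactly when they generate the same torsion class.
\end{Th}

\begin{Th}[Theorem \ref{der_th}]\label{intro_der}
The rules $\cX\mapsto\cX\cap\md A$ and $\cX\mapsto\cX[-1]\cap\md A$ are bijections from the 2-term simple-minded collections to the left finite and to the right finite semibricks, respectively. They fit into the commutative diagram of bijections in Figure \ref{diagram}.
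\end{Th}

This paper gives simpler proofs of both statements, over any field and together with their duals.

The proof of Theorem \ref{intro_mod} in \cite[Lemmas 1.5, 1.7, 1.8]{A1} treats the summands of $M$ one by one, filters $M$ by the powers of $\rad B$, and analyses maps out of modules filtered by factor modules of bricks. Ringel \cite[Theorem 2.3]{R2} extended the correspondence to all finitely generated torsion classes by iterating $M\mapsto M/{\rad_BM}$. He uses the same radical filtration, and obtains injectivity from a description of the lower neighbours of a torsion class. For related classifications, see \cite{MS,En}.

In Section \ref{sec_mod}, we work with the perpendicular category instead of the torsion class, and no filtration is needed. For $N=M/{\rad_BM}$, the space $\Hom_A(N,X)$ is the socle of the $B$-module $\Hom_A(M,X)$. If $M$ is $\tau$-rigid, then $\End_A(N)$ is a factor algebra of $B/{\rad B}$. The lifting behind the latter fact comes from \cite{DIJ,A1}.

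The larger saving is in Theorem \ref{intro_der}. Its difficult point is that a simple-minded collection gives a \emph{functorially finite} torsion class. Asai takes this from Br\"ustle--Yang's 2-term version \cite{BY} of the Koenig--Yang correspondence \cite{KY}, and the recent account \cite{A2} also builds on that correspondence. The proofs of the correspondence known to us use Rickard's homotopy colimits \cite{Ric,KY}, or weight structures and Koszul duality for dg or $A_\infty$-algebras \cite{KN,SY,Zh,Fu}. They cover collections of any width. In Section \ref{sec_der}, we show that the 2-term case needs only the following statement.

\begin{Prop}[Proposition \ref{cover}]
Let $(\cT,\cF)$ be a torsion pair in $\md A$ whose tilted heart is a length category. Then each $N\in\cT$ is a factor module of some $M\in\cT$ with $\Ext^1_A(M,\cT)=0$.
\end{Prop}

We take for $M$ a largest module of $\cT$ with an essential epimorphism onto $N$ in the heart. Such a module exists because the candidates have a bounded number of generators over $A$. The use of maximal essential extensions goes back to Eckmann--Schopf \cite{ES}, and Gabber bounds them in a similar way in \cite[Proposition 2.14]{De}. The contribution here is to pass from a bound in the heart to a bound in $\md A$, which we have not found in the literature. Section \ref{sec_ex} illustrates the construction.

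Apart from standard homological algebra, we quote only Propositions \ref{known_mod} and \ref{known_der}. They contain the basic bijections of \cite{AIR}, from which \cite{A1} also starts, and classical facts on torsion pairs and abelian categories. No result of \cite{A1,BY,KY} is used.

\subsection{Notation}

We write $\md A$ for the category of finite-dimensional right $A$-modules, $\cD$ for its bounded derived category, and $D$ for the $K$-dual. An undecorated $\Hom$ is taken in $\cD$. Objects are identified with their isoclasses. For a module $M$, the set of its indecomposable summands is $\ind M$, and $|M|:=\#\ind M$. The factor modules and the submodules of finite direct sums of copies of $M$ form $\Fac M$ and $\Sub M$, respectively.

For a class $\cC$ of modules, put
\[
\cC^\perp:=\{X\in\md A\mid\Hom_A(\cC,X)=0\},\qquad
{}^\perp\cC:=\{X\in\md A\mid\Hom_A(X,\cC)=0\}.
\]
The smallest torsion class containing $\cC$ is $\sT(\cC)={}^\perp(\cC^\perp)$, and $\sT(\cC)^\perp=\cC^\perp$. Thus $\sT(\cC)$ and $\cC^\perp$ determine each other. Dually, $\sF(\cC)=({}^\perp\cC)^\perp$ is the smallest torsion-free class containing $\cC$. The functorially finite torsion classes and torsion-free classes form the sets $\ftors A$ and $\ftorf A$.

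\section{Semibricks in the Module Category}\label{sec_mod}

\subsection{The bijections I}

We fix the terminology and state the first theorem.

\begin{Def}
A \emph{semibrick} in an abelian category is a set $\cS$ of isoclasses of nonzero objects such that every nonzero morphism between members of $\cS$ is an isomorphism. We denote by $\fLsbrick A$ the set of semibricks $\cS$ in $\md A$ with $\sT(\cS)\in\ftors A$, and by $\fRsbrick A$ the set of those with $\sF(\cS)\in\ftorf A$.
\end{Def}

A module $M$ is \emph{$\tau$-rigid} if $\Hom_A(M,\tau M)=0$. It is \emph{support $\tau$-tilting} if, in addition, $|M|+|Q|=|A|$ for some projective module $Q$ with $\Hom_A(Q,M)=0$. The basic modules of these two kinds form the sets $\trigid A\supset\sttilt A$. Applying $D$ to the corresponding sets for $A^{\mathrm{op}}$ gives $\tirigid A\supset\stitilt A$.

\begin{Th}[{\cite[Theorem 1.3, Proposition 1.9]{A1}}]\label{mod_th}
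For a module $M$, write $B:=\End_A(M)$.
\begin{itemize}
\item[(1)] The rule $M\mapsto\cS_M:=\ind(M/{\rad_BM})$ is a surjection $\trigid A\to\fLsbrick A$. We have $\sT(\cS_M)=\Fac M$, and $\cS_M=\cS_{M'}$ if and only if $\Fac M=\Fac M'$.
\item[(2)] Its restriction $\sttilt A\to\fLsbrick A$ and the map $\sT\colon\fLsbrick A\to\ftors A$ are bijections.
\item[(3)] The rule $M\mapsto\cS^M:=\ind(\soc_BM)$ is a surjection $\tirigid A\to\fRsbrick A$. We have $\sF(\cS^M)=\Sub M$, and $\cS^M=\cS^{M'}$ if and only if $\Sub M=\Sub M'$.
\item[(4)] Its restriction $\stitilt A\to\fRsbrick A$ and the map $\sF\colon\fRsbrick A\to\ftorf A$ are bijections.
\end{itemize}
\end{Th}

We use two facts from $\tau$-tilting theory. The results of \cite{AIR} are stated over an algebraically closed field, but those we quote hold over any field, and are used in that generality in \cite{DIJ,A1}.

\begin{Prop}\label{known_mod}
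The following assertions hold.
\begin{itemize}
\item[(1)] \cite[Proposition 5.8, Theorem 5.10]{AS2}, \cite[Proposition 4.6]{AS1}
A module $M$ is $\tau$-rigid if and only if $\Ext^1_A(M,\Fac M)=0$. In this case, $\Fac M\in\ftors A$.
\item[(2)] \cite[Theorem 2.7]{AIR}
The map $\Fac\colon\sttilt A\to\ftors A$ is bijective.
\end{itemize}
\end{Prop}

\subsection{Perpendicular categories of semibricks}

The first lemma produces a semibrick with a prescribed perpendicular category.

\begin{Lem}\label{exist}
Let $M\in\md A$, $B:=\End_A(M)$, $J:=\rad B$ and $N:=M/JM$.
\begin{itemize}
\item[(1)] We have $N^\perp=M^\perp$.
\item[(2)] If $M$ is $\tau$-rigid, then $\ind N$ is a semibrick.
\end{itemize}
\end{Lem}

\begin{proof}
(1) For a module $X$, the space $\Hom_A(N,X)=\{f\in\Hom_A(M,X)\mid fJ=0\}$ is the socle of the right $B$-module $\Hom_A(M,X)$. A finite-dimensional module is zero if and only if its socle is zero.

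(2) Each element of $B$ preserves $JM$, so there is an algebra map $B/J\to\End_A(N)$. Since $JM\in\Fac M$, we have $\Ext^1_A(M,JM)=0$, and every map $M\to N$ lifts to an element of $B$. Hence this algebra map is surjective, and $\End_A(N)$ is semisimple. A noninvertible map between indecomposable summands of $N$ lies in $\rad\End_A(N)$, so it is zero.
\end{proof}

The second lemma gives uniqueness. Its last step is that of \cite[Lemma 1.8]{A1}; for its first step, compare \cite[Lemma 4.3]{R2} and the relative simple objects of \cite{En}.

\begin{Lem}\label{unique}
If two semibricks in $\md A$ satisfy $\cS^\perp=\cS'^\perp$, then $\cS=\cS'$.
\end{Lem}

\begin{proof}
Let $S\in\cS$. Nonzero maps from members of $\cS$ to $S$ are invertible, so every proper submodule of $S$ lies in $\cS^\perp=\cS'^\perp$. The module $S$ itself does not. Thus there is a nonzero map $f\colon S'\to S$ with $S'\in\cS'$, and its image cannot be a proper submodule. By symmetry, there is a surjection $g\colon S''\to S'$ with $S''\in\cS$. Now $fg$ is nonzero, hence invertible. So $g$ is invertible, and $S\cong S'$. This proves $\cS\subset\cS'$, and the other inclusion is symmetric.
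\end{proof}

\begin{proof}[Proof of Theorem \ref{mod_th}]
Let $M$ be $\tau$-rigid. By Lemma \ref{exist} and Proposition \ref{known_mod} (1), $\cS_M$ is a semibrick with $\sT(\cS_M)=\sT(M)=\Fac M\in\ftors A$. By Lemma \ref{unique}, it is the only semibrick generating $\Fac M$. By Proposition \ref{known_mod} (2), each member of $\ftors A$ is $\Fac M$ for exactly one $M\in\sttilt A$. This proves (1) and (2).

For (3) and (4), apply (1) and (2) to $A^{\mathrm{op}}$, noting that $D(\soc_BM)\cong DM/{\rad_{B^{\mathrm{op}}}DM}$.
\end{proof}

\section{Semibricks in the Derived Category}\label{sec_der}

\subsection{The bijections II}

We begin with the sets that occur in the second theorem.

\begin{Def}
A \emph{simple-minded collection} is a set $\cX$ of isoclasses of nonzero objects of $\cD$ with the following properties:
\begin{itemize}
\item every nonzero morphism between members of $\cX$ is an isomorphism,
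\item $\Hom(X,X'[i])=0$ for all $X,X'\in\cX$ and $i<0$,
\item $\cX$ generates $\cD$ as a thick subcategory.
\end{itemize}
The set $\twosmc A$ consists of those collections whose members have cohomology only in degrees $-1$ and $0$.
\end{Def}

Let $\twosilt A$ be the set of basic objects $P=(P^{-1}\to P^0)$ that generate $\Kb(\proj A)$ as a thick subcategory and satisfy $\Hom(P,P[1])=0$. Replacing $\proj A$ by $\inj A$ defines $\twocosilt A$. The Nakayama functor is a triangle equivalence $\nu\colon\Kb(\proj A)\to\Kb(\inj A)$, so it induces a bijection between these sets. It satisfies
\begin{equation}\label{Nak}
\Hom(Z,\nu P)\cong D\Hom(P,Z)\qquad(P\in\Kb(\proj A),\ Z\in\cD).
\end{equation}

A t-structure $(\cD^{\le0},\cD^{\ge0})$ on $\cD$ is \emph{intermediate} if $\cD_{\mathrm{std}}^{\le-1}\subset\cD^{\le0}\subset\cD_{\mathrm{std}}^{\le0}$, where $\mathrm{std}$ refers to the standard t-structure. Let $\inttstr A$ be the set of intermediate t-structures whose heart $\cH$ is a length category, and write $\simp\cH$ for the set of simple objects of $\cH$. For $P\in\twosilt A$ and $I\in\twocosilt A$, put
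\begin{align*}
\alpha(P)&:=\bigl(\{Z\mid\Hom(P,Z[i])=0\ (i>0)\},\ \{Z\mid\Hom(P,Z[i])=0\ (i<0)\}\bigr),\\
\beta(I)&:=\bigl(\{Z\mid\Hom(Z[i],I)=0\ (i>0)\},\ \{Z\mid\Hom(Z[i],I)=0\ (i<0)\}\bigr).
\end{align*}

\begin{Th}[{\cite[Theorem 2.3]{A1}}]\label{der_th}
The following assertions hold.
\begin{itemize}
\item[(1)] The rules $\cX\mapsto\cX\cap\md A$ and $\cX\mapsto\cX[-1]\cap\md A$ define bijections from $\twosmc A$ to $\fLsbrick A$ and to $\fRsbrick A$, respectively.
\item[(2)] Figure \ref{diagram} is a commutative diagram of bijections. It matches $\cT\in\ftors A$ with $\cF\in\ftorf A$ exactly when $(\cT,\cF)$ is a torsion pair.
\item[(3)] If $\cS$ and $\cS'$ are the two images of $\cX$ in \textup{(1)}, then $\cX=\cS\cup\cS'[1]$, and $(\sT(\cS),\sF(\cS'))$ is a torsion pair.
\end{itemize}
\end{Th}

\begin{figure}[ht]
\[
\begin{tikzcd}[column sep=5.5em,row sep=1.4em]
\stitilt A \ar[r,"\Sub"'] \ar[rr,bend left=13,"{M\mapsto\cS^M}"]
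 & \ftorf A & \fRsbrick A \ar[l,"\sF"] \\
\twocosilt A \ar[u,"H^{-1}"] \ar[dr,"\beta"] & & \\
 & \inttstr A \ar[uu,"{\cH[-1]\cap\md A}"'] \ar[dd,"{\cH\cap\md A}"] \ar[r,"\simp\cH"]
 & \twosmc A \ar[uu,"{\cX[-1]\cap\md A}"'] \ar[dd,"{\cX\cap\md A}"] \\
\twosilt A \ar[uu,"\nu"] \ar[ur,"\alpha"'] \ar[d,"H^0"'] & & \\
\sttilt A \ar[r,"\Fac"] \ar[rr,bend right=13,"{M\mapsto\cS_M}"']
 & \ftors A & \fLsbrick A \ar[l,"\sT"']
\end{tikzcd}
\]
\caption{The bijections of Theorem \ref{der_th}}\label{diagram}
\end{figure}

The remaining results that we quote are the following.

\begin{Prop}\label{known_der}
The following assertions hold.
\begin{itemize}
\item[(1)] \cite[Theorem 3.2]{AIR}
The map $H^0\colon\twosilt A\to\sttilt A$ is bijective. Dually, so is $H^{-1}\colon\twocosilt A\to\stitilt A$.
\item[(2)] \cite[Section I.2]{HRS}, \cite[Lemma 1.1.2]{Po}
The torsion pairs $(\cT,\cF)$ in $\md A$ correspond bijectively to the intermediate t-structures on $\cD$. The t-structure of $(\cT,\cF)$ is bounded, and its heart, called the \emph{tilted heart}, is
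\[
\cH=\{Z\in\cD\mid H^{-1}(Z)\in\cF,\ H^0(Z)\in\cT,\ H^i(Z)=0\ (i\ne-1,0)\}.
\]
Moreover, $(\cF[1],\cT)$ is a torsion pair in $\cH$.
\item[(3)] \cite[1.2]{R1}
Let $\cX$ be a semibrick in an abelian category, and let $\Filt\cX$ consist of the objects having a finite filtration with factors in $\cX$. Then $\Filt\cX$ is closed under kernels, cokernels and extensions, and its simple objects are the members of $\cX$.
\end{itemize}
\end{Prop}

In (2), we have $\cT=\cH\cap\md A$ and $\cF=\cH[-1]\cap\md A$. Being a torsion-free class of $\cH$, the category $\cT$ is closed under subobjects in $\cH$. A sequence with terms in $\cT$ is short exact in $\cH$ if and only if it is so in $\md A$, since both conditions say that it extends to a triangle. In particular,
\begin{equation}\label{epi}
\text{an epimorphism of $\cH$ between objects of $\cT$ is a surjection of modules.}
\end{equation}
We denote cohomology with values in $\cH$ by $H^i_{\cH}$. We also use the standard formula
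\begin{equation}\label{H0}
\Hom(Y,Z)\cong\Hom_A(H^0(Y),H^0(Z))\qquad(Y\in\cD_{\mathrm{std}}^{\le0},\ Z\in\cD_{\mathrm{std}}^{\ge0}).
\end{equation}

\subsection{Tilted hearts with length}

We first pass between hearts and simple-minded collections.

\begin{Lem}\label{simples}
Suppose that the tilted heart $\cH$ of $(\cT,\cF)$ is a length category. Then $\cX:=\simp\cH$ is finite and belongs to $\twosmc A$. Moreover, $\cS:=\cX\cap\md A$ and $\cS':=\cX[-1]\cap\md A$ are semibricks with
\[
\cX=\cS\cup\cS'[1],\qquad\sT(\cS)=\cT,\qquad\sF(\cS')=\cF.
\]
\end{Lem}

\begin{proof}
Schur's Lemma and the axioms of a bounded t-structure give $\cX\in\twosmc A$, so $\cS$ and $\cS'$ are semibricks. The set $\cX$ is finite because it is a basis of $K_0(\cH)\cong K_0(\cD)\cong K_0(\md A)$. A simple object of $\cH$ is torsion or torsion-free for $(\cF[1],\cT)$, so $\cX=\cS\cup\cS'[1]$.

Let $Y\in\cS^\perp$. The torsion submodule of $Y$ has no simple subobject in $\cH$, since such a subobject would lie in $\cT$ and hence in $\cS$. So this submodule is zero. Thus $\cS^\perp=\cF$, that is, $\sT(\cS)=\cT$. The dual argument gives $\sF(\cS')=\cF$.
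\end{proof}

The converse is a case of a result of Al-Nofayee \cite{Al} and Koenig--Yang \cite{KY}. It has a direct proof, because a heart containing the collection is already available.

\begin{Lem}\label{heart}
Each $\cX\in\twosmc A$ equals $\simp\cH$ for a tilted heart $\cH$ that is a length category.
\end{Lem}

\begin{proof}
By \eqref{H0}, we have $\Hom_A(H^0(X),H^{-1}(X'))\cong\Hom(X,X'[-1])=0$ for $X,X'\in\cX$. So $\cX$ lies in the tilted heart $\cH$ of the torsion class generated by all the $H^0(X)$, and it is a semibrick in $\cH$. Put $\cW:=\Filt\cX\subset\cH$. By Proposition \ref{known_der} (3) and the long exact sequence, the objects $Z$ with $H^i_{\cH}(Z)\in\cW$ for all $i$ form a thick subcategory of $\cD$. It contains $\cX$, so it is $\cD$. Hence $\cH=\cW$, which is a length category with simple objects $\cX$.
\end{proof}

The next proposition replaces the construction of a silting object from a simple-minded collection.

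\begin{Prop}\label{cover}
Suppose that the tilted heart $\cH$ of $(\cT,\cF)$ is a length category.
\begin{itemize}
\item[(1)] Each $N\in\cT$ is a factor module of some $M\in\cT$ with $\Ext^1_A(M,\cT)=0$.
\item[(2)] The torsion class $\cT$ is functorially finite.
\end{itemize}
\end{Prop}

\begin{proof}
(1) Subobjects, kernels and images are taken in $\cH$. Call an epimorphism $p\colon Y\to N$ of $\cH$ a \emph{cover} if $Y\in\cT$ and no proper subobject of $Y$ maps onto $N$. The identity of $N$ is a cover.

We first bound $\dim_KY$ for a cover $p\colon Y\to N$. Let $f\colon Y\to X$ be nonzero with $X\in\simp\cH$. Then $\Ker f$ is a maximal subobject of $Y$. It does not map onto $N$, so it contains $\Ker p$. Hence $\Hom(Y,X)\cong\Hom(N,X)$. Now let $Z\in\cT$ be the torsion submodule of $A/{\rad A}$, and let $X_1,\ldots,X_l$ be its composition factors in $\cH$, with multiplicities. Since $Y\in\cT$ and $\Hom(Y,-)$ is left exact on $\cH$,
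\[
\dim_K\Hom_A(Y,A/{\rad A})=\dim_K\Hom(Y,Z)\le\sum_{i=1}^l\dim_K\Hom(N,X_i)=:d.
\]
So the top of the $A$-module $Y$ has length at most $d$, and $\dim_KY\le d\cdot\dim_KA$. This bound does not depend on the cover.

Choose a cover $p\colon M\to N$ with $\dim_KM$ maximal. By \eqref{epi}, $N$ is a factor module of $M$. Let $0\to L\to E\xrightarrow{q}M\to0$ be an exact sequence of modules with $L\in\cT$. Then $E\in\cT$, and the sequence is exact in $\cH$. Take a subobject $E'\subset E$ minimal with $q(E')=M$, and note that $E'\in\cT$. A subobject of $E'$ that maps onto $N$ maps onto $M$, because $p$ is a cover, and so it equals $E'$. Thus $E'\to N$ is a cover, and $\dim_KE'\le\dim_KM$. By \eqref{epi}, $E'\to M$ is a surjection of modules. It is therefore an isomorphism, and $q$ splits.

(2) By Lemma \ref{simples}, $\cT=\sT(N)$ for $N:=\bigoplus_{S\in\cS}S$. Take $M$ as in (1). Since $\Fac M\subset\cT$, Proposition \ref{known_mod} (1) gives $\Fac M\in\ftors A$. This torsion class contains $N$, so it equals $\cT$.
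\end{proof}

\subsection{Commutativity of the diagram}

It remains to identify the heart attached to a silting object. This computation is well known \cite{HKM,BY}, and we include it for completeness.

\begin{Lem}\label{silt}
Let $P\in\twosilt A$, $M:=H^0(P)$ and $(\cT,\cF):=(\Fac M,M^\perp)$. Then the tilted heart $\cH$ is a length category, the t-structure of $(\cT,\cF)$ is $\alpha(P)=\beta(\nu P)$, and $\Sub H^{-1}(\nu P)=\cF$.
\end{Lem}

\begin{proof}
For a module $X$, the space $\Hom(P,X[i])$ vanishes unless $i\in\{0,1\}$. If $X\in\cF$, it vanishes for $i=0$ by \eqref{H0}. If $X\in\cT$, it vanishes for $i=1$. Indeed, any map $P^{-1}\to X$ lifts along a surjection $(P^0)^{\oplus r}\to M^{\oplus r}\to X$, so any morphism $P\to X[1]$ factors through a morphism $P\to P^{\oplus r}[1]$, which is zero. Hence $\Hom(P,\cH[i])=0$ for $i\ne0$.

It follows that $\Hom(P,-)$ is exact on $\cH$. It kills no nonzero object of $\cH$, because $A$ lies in the thick subcategory generated by $P$. Thus each $X\in\cH$ has length at most $\dim_K\Hom(P,X)$. The truncation triangles also give $\Hom(P,Z[i])\cong\Hom(P,H^i_{\cH}(Z))$ for all $Z\in\cD$. So $\alpha(P)$ is the t-structure with heart $\cH$, and it equals $\beta(\nu P)$ by \eqref{Nak}.

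In particular, a module $X$ lies in $\cT$ if and only if $\Hom(P,X[1])=0$. By \eqref{Nak} and \eqref{H0}, the dual of this space is $\Hom_A(X,M')$, where $M':=H^{-1}(\nu P)\in\stitilt A$. Hence ${}^\perp M'=\cT$, and $\Sub M'=\sF(M')=\cF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{der_th}]
By Propositions \ref{known_mod} (2) and \ref{known_der} (1), the members of $\ftors A$ are the classes $\Fac H^0(P)$ with $P\in\twosilt A$. So Lemma \ref{silt} and Proposition \ref{cover} show that a tilted heart is a length category if and only if its torsion class is functorially finite. In that case, the torsion-free class is functorially finite too, by Lemma \ref{silt} and the dual of Proposition \ref{known_mod} (1). Thus both vertical maps out of $\inttstr A$ are well defined, and the lower one is bijective by Proposition \ref{known_der} (2).

The map $\inttstr A\to\twosmc A$ is well defined by Lemma \ref{simples}, and injective because that lemma recovers $\cT$ from $\simp\cH$. It is surjective by Lemma \ref{heart}. Lemma \ref{simples} now proves (3), and shows that the two maps in (1) are well defined and that the two squares on the right of Figure \ref{diagram} commute. The three regions on the left commute by Lemma \ref{silt}, and the two regions with curved arrows commute by Theorem \ref{mod_th}.

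The maps $\nu$, $H^0$, $H^{-1}$ and all maps in the top and bottom rows are already known to be bijective. Commutativity then gives, in turn, the bijectivity of $\alpha$, of $\beta$, of $\inttstr A\to\ftorf A$, and of the two maps in (1). Finally, the two classes attached to a heart form a torsion pair by Proposition \ref{known_der} (2), and each class of a torsion pair determines the other. This proves (1) and (2).
\end{proof}

\section{An Example}\label{sec_ex}

We follow one simple-minded collection through both proofs.

\begin{Ex}
Let $A$ be the path algebra of $1\to2\to3$. Write $M_{ij}$ for the indecomposable module with top $i$ and socle $j$, and take $\cX=\{M_{33},M_{12},M_{22}[1]\}\in\twosmc A$; see \cite[Subsection 2.2]{A1}. Lemma \ref{heart} produces the torsion pair
\[
\cT=\add(M_{33}\oplus M_{13}\oplus M_{12}\oplus M_{11}),\qquad\cF=\add M_{22}.
\]
The nonsplit sequence $0\to M_{33}\to M_{13}\to M_{12}\to0$ lies in $\cT$, so $M_{13}$ is uniserial of length two in $\cH$. A cover of $N=M_{33}\oplus M_{12}$ of maximal dimension is given by $M=M_{33}\oplus M_{13}$, and $\Fac M=\cT$.

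In the other direction, the radical of $B=\End_A(M)$ is spanned by the inclusion $M_{33}\to M_{13}$. Hence $M/{\rad_BM}=N$ and $\cS_M=\cX\cap\md A$. The support $\tau$-tilting module $M\oplus M_{11}$ generates the same torsion class, so it gives the same semibrick.
\end{Ex}

\end{document}
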